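\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}
\usepackage[hypertexnames=false,colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Equivariant unknotting numbers of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
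We show that the equivariant unknotting number of a connected sum of strongly invertible knots is not bounded by any function of the equivariant unknotting numbers of the summands. Sums of two twist knots, each of equivariant unknotting number one, already realize every value greater than one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{unknotting number} $u(K)$ counts the crossing changes needed to untie a knot $K$. Untying one summand at a time gives $u(K_1\#K_2)\leq u(K_1)+u(K_2)$, and Brittenham and Hermiller \cite{BH} showed that this inequality can be strict.

For symmetric knots, even the inequality fails. A knot is \emph{strongly invertible} if it comes with a half turn of $S^3$ which preserves it and whose axis meets it twice. Boyle and Chen introduced the \textbf{total equivariant unknotting number} $\ut(K)$ of such a knot, in which the crossing changes must respect the symmetry. Their main theorem \cite[Theorem 1.2]{BC} is that $\ut$ is not subadditive: they find two twist knots with $\ut=1$ whose equivariant connected sum has $\ut\geq3$. This leaves open whether the failure is bounded, or whether some weaker form of subadditivity survives. We show that none does.

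\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $p,q\geq1$ and $N\geq p+q$ be integers. Then some equivariant connected sum $K_1\#K_2$ of strongly invertible knots satisfies
\[
\ut(K_1)=p,\qquad \ut(K_2)=q,\qquad \ut(K_1\#K_2)=N.
\]
When $p=q=1$, both summands can be taken to be twist knots.
\end{restatable}

For $p=q=1$ this is the whole range of possible values, because knots of unknotting number one are prime \cite{Sch}. Together with the example of Brittenham and Hermiller, our methods also determine the possible differences between the two sides of the additivity formula.

\begin{restatable}{theorem}{defectthm}\label{thm:defect}
Every integer is equal to $\ut(K_1\#K_2)-\ut(K_1)-\ut(K_2)$ for some equivariant connected sum of strongly invertible knots.
\end{restatable}

\subsection{A lower bound}
Equivariant crossing changes come in three types, called A, B and C; see Section \ref{sec:background}. Let $T_n$ be the twist knot with $n+2$ crossings, with the strong inversion for which one type C move undoes the clasp, and let $\overline{T}_n$ be its mirror image. Both theorems rest on the following estimate, in which the sums are the ones specified in Definition \ref{def:T}.

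\begin{restatable}{theorem}{boundthm}\label{thm:bound}
There is a constant $\delta>0$ such that the following holds for all sufficiently large $n$. Let $K$ be $T_n\#T_n$ or $T_n\#\overline{T}_n$. If $K$ is unknotted by $a$ moves of type A, $b$ moves of type B and $c$ moves of type C, in any order, then
\[
a+b(c+1)\geq\delta n.
\]
In particular, $\ut(K)\geq\sqrt{\delta n}$.
\end{restatable}

The first inequality is sharp up to the constant, since Lemma \ref{lem:T} gives unknotting sequences with $(a,b,c)=(n,0,1)$ and $(0,\lceil n/2\rceil,1)$.

To prove it, we cut $K$ at its fixed points, keep one half, and double the exterior of the axis. This produces a knot $J\subset S^2\times S^1$ which is unaffected by type C moves. We then perturb the Chern--Simons functional by a function of size $\epsilon\approx1/n$ of the holonomy along $J$. At a critical point the curvature has order $\epsilon$, so a crossing change alters the perturbation there by only $O(\epsilon^2)$. On the other hand, we find a critical value which is separated from all others by a gap of order $\epsilon$, whereas the unknot gives no critical points at all. Hence on the order of $n$ crossing changes are needed. Type B moves require a second perturbation, and account for the factor $c+1$.

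\subsection{Earlier work}
The lower bounds in \cite{BC} use the quotient knots. Further bounds on equivariant unknotting numbers have since come from the equivariant signature \cite{Zam}, involutive Bar-Natan homology \cite{Kim}, and equivariant grid homology \cite{Fra}. To our knowledge, the example in \cite{BC} has remained the strongest failure of subadditivity.

Several ingredients of our proof are borrowed. Holonomy perturbations along a knot go back to Floer \cite{BD}, and Kronheimer and Mrowka \cite{KM04} obtained topological results by showing that a perturbed functional must have a critical point. Values of the Chern--Simons functional for singular connections were used to bound clasp numbers by Daemi and Scaduto \cite{DS}, and to constrain unknotting sequences by Imori, Park and Taniguchi \cite{IPT}. Proposition \ref{prop:continuation} is modelled on the displacement energy arguments of Chekanov \cite{Che} and Oh \cite{Oh} in symplectic topology.

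\subsection{Questions}
We have not determined the growth rate of $\ut(T_n\#T_n)$. For large $n$ it lies between $\sqrt{\delta n}$ and $\lceil n/2\rceil+1$, and we have not estimated $\delta$.

\begin{question}
Does $\ut(T_n\#T_n)$ grow linearly in $n$?
\end{question}

\begin{question}
Does $\ut(T_m\#T_n)$ tend to infinity with $\min(m,n)$, for every choice of equivariant connected sum?
\end{question}

\section{Equivariant crossing changes and twist knots}\label{sec:background}

Let $\rho$ be the half turn of $S^3$ about an unknotted axis. Replacing each point of the axis by its circle of normal directions gives a solid torus $V=\mathbb{D}\times S^1$. We take $\mathbb{D}$ to be the closed upper half plane together with $\infty$, and $S^1=\mathbb{R}/\mathbb{Z}$, so that $\rho(z,t)=(z,t+\frac12)$. We call the circles $\{z\}\times S^1$ \emph{fibers}. A strongly invertible knot $K$ becomes a disjoint union $k\cup\rho k$ of properly embedded arcs in $V$, and we call $k$ a \emph{half} of $K$.

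The moves of \cite[Section 2]{BC} are as follows.
\begin{itemize}
\item A \emph{type A} move is a crossing change in a ball disjoint from its image under $\rho$, together with the symmetric crossing change.
\item A \emph{type B} move takes place in an invariant ball containing two strands exchanged by $\rho$. The strands pass across the axis, and through each other as they do so.
\item A \emph{type C} move takes place in an invariant ball containing two invariant strands, perpendicular to the axis and not parallel. They are translated along the axis through each other.
\end{itemize}
Then $\ut(K)$ is the least value of $2a+b+c$ over all sequences of equivariant isotopies and $a$, $b$, $c$ moves of these types which take $K$ to the unknot.

We describe our examples by their projections to $\mathbb{D}$, in the manner of Turaev's shadows \cite{Tur}.

\begin{definition}\label{def:T}
Orient the upper unit semicircle clockwise, and add $r$ small curls on its outer side, numbered counterclockwise. Lift this curve to an arc $k\subset V$ so that $t$ increases by $(2n_i+1)/4$ around the $i$th curl, from the double point back to itself, where $n_i\in\mathbb{Z}$. The knot $k\cup\rho k$ is denoted $T(n_1,\dots,n_r)$. We put
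\[
T_n=T(n),\qquad T_n\#T_n=T(n,n),\qquad T_n\#\overline{T}_n=T(n,-n-1).
\]
\end{definition}

The increments do not lie in $\frac12\mathbb{Z}$, so $k\cup\rho k$ is embedded. Any two lifts give equivariantly isotopic knots.

\begin{lemma}\label{lem:T}
These knots have the following properties.
\begin{enumerate}
\item $T(n_1,\dots,n_r)$ is an equivariant connected sum of $T(n_1,\dots,n_j)$ and $T(n_{j+1},\dots,n_r)$. The mirror image of $T(n)$ is $T(-n-1)$.
\item Changing an entry by $1$ is a type A move, and changing it by $2$ is a type B move. An entry $0$ or $-1$ can be deleted.
\item For $n\geq1$, $T_n$ is a twist knot with $n+2$ crossings, and one type C move unknots it. For odd $n\geq1$ its signature is $\pm2$, with sign independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ray from $0$ to $\infty$ between two curls lifts to an invariant sphere in $S^3$ which meets the knot in two points. This sphere gives the sum decomposition, in the sense of \cite{Sak}. For the mirror image, replace $t$ by $-t$.

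(2) When an increment passes through an element of $\frac12\mathbb{Z}$, a symmetric pair of crossing changes occurs over the double point. Pulling the tip of a curl out to the axis and across it changes the increment by $\pm1$. If the increment is $\pm\frac14$, we can make $t$ strictly monotone near the curl, with variation less than $\frac12$. Straightening the curl then creates no self-intersections.

(3) Slide the ends of the curve towards each other along $[-1,1]$, and expand the curl until it runs parallel to $\partial\mathbb{D}$. The knot is now a pair of strands twisting around the axis, closed by a clasp. Passing the ends through each other is a type C move which undoes the clasp. Thus the $T(n)$, for $n\in\mathbb{Z}$, form the family of twist knots with a fixed clasp, and consecutive members differ by a half twist. The two trivial members are $T(0)$ and $T(-1)$, so for $n\geq1$ the knot $T_n$ has $n+2$ crossings and determinant $2n+1$.

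By \cite{Mur}, a crossing change alters the signature by at most $2$, and a knot with determinant $3$ mod $4$ has signature $2$ mod $4$. The last claim follows, since $T_n$ and $T_{n+2}$ differ by one crossing change.
\end{proof}

\section{Doubling}

Let $Y=S^2\times S^1$, where $S^2=\mathbb{C}\cup\{\infty\}$. Complex conjugation exhibits $Y$ as the double of $V$, and a half $k$ of a strongly invertible knot doubles to a knot $J(k)\subset Y$. Let $\ell=\{\infty\}\times S^1$, and let $N_\ell$ be the union of the fibers over a small disk about $\infty$. We assume that $J(k)$ misses $N_\ell$.

We use two local moves on knots in $Y\setminus N_\ell$, each given by a fixed model region $U$. For a \emph{crossing change}, $U$ is a ball containing two strands, one of which is moved. For a \emph{slide}, $U$ is a ball with a neighborhood of a diameter removed, and a strand passing on one side of the diameter is replaced by a strand passing on the other. Let $\lambda_U\subset\partial U$ be a meridian of the diameter.

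\begin{definition}
A slide has \emph{depth at most $d$} if $\lambda_U$ is homotopic to a fiber in $\partial N_\ell$ by a homotopy which avoids the interiors of $U$ and $N_\ell$ and crosses the knot transversely at most $d$ times.
\end{definition}

\begin{proposition}\label{prop:double}
Suppose that $k\cup\rho k$ is unknotted by $a$, $b$, $c$ moves of types A, B, C. Then isotopies in $Y\setminus N_\ell$, at most $2a$ crossing changes, and $2b$ slides of depth at most $c+1$ take $J(k)$ to a knot which is disjoint from a nonseparating sphere in $Y$.
\end{proposition}

\begin{proof}
Follow $k$ through the unknotting sequence. A type A move changes it by a crossing change or an isotopy in the interior of $V$. A type B move changes it by a slide for which $\lambda_U$ is a fiber in $\partial V$. A type C move changes it by a proper isotopy in $V$, because the two ends of $k$ have different $t$ coordinates when they pass each other.

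We also follow a curve $\ell'\subset\partial V\setminus\partial k$, initially equal to $\ell$. Extend each proper isotopy of $k$ to an isotopy of $V$ and let it carry $\ell'$. Leave $\ell'$ fixed during moves of types A and B. We claim that after $j$ moves of type C, every fiber in $\partial V\setminus\partial k$ is homotopic in $\partial V$ to $\ell'$ with at most $j+1$ crossings of $\partial k$.

There are two classes of such fibers, one for each half-axis, and they differ by a single crossing. This gives the claim at the start. During an equivariant isotopy, both classes can be followed by families of fibers which avoid $\partial k$, so the number of crossings needed for each is unchanged. During a type C move this is still true of one class, and the other needs at most one more crossing. The claim follows.

Now pull everything back by the isotopies of $V$, so that $\ell'=\ell$ and the arc stays fixed near $\partial V$. Write $Y$ as two copies of $V$ joined by a collar containing $N_\ell$, and perform each crossing change or slide first in one copy and then in the other. The claim bounds the depths. Finally, the unknot has a unique strong inversion \cite{Mar}, and its half misses a meridian disk of $V$. This disk doubles to the required sphere.
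\end{proof}

\section{Holonomy perturbations}

\subsection{Conventions}
Identify $SU(2)$ with the unit quaternions, with the round distance $d$, and its Lie algebra $\g$ with the imaginary quaternions. Put $\|g\|=d(g,\{\pm1\})$. A \emph{class function} will always mean a smooth, conjugation invariant function $\phi$ on $SU(2)$ with $\phi(-g)=\phi(g)$. Define $\nabla\phi(g)\in\g$ by $\langle\nabla\phi(g),v\rangle=\frac{d}{dt}\big|_{0}\phi(e^{tv}g)$. This map is equivariant under conjugation. We compose paths from left to right, and use the convention in which holonomy is multiplicative and equals $\exp\int A$ for an abelian connection $A$.

We work with connections on the $SO(3)$ bundle over $Y$ with $w_2\neq0$, with the usual determinant one gauge group, and we fix a lift of this bundle to $SU(2)$ over $Y\setminus\ell$. The Chern--Simons functional is the real-valued function with
\[
d\CS_A(\alpha)=\int_Y\langle F_A\wedge\alpha\rangle .
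\]
We normalize it so that $\CS(A)\equiv\frac12\int_W\langle F\wedge F\rangle$ modulo $\frac{\pi^2}{2}\mathbb{Z}$ for any extension of $A$ over a compact oriented $4$-manifold $W$. In particular, isomorphic $SO(3)$ connections have the same value modulo $\frac{\pi^2}{2}\mathbb{Z}$.

A \emph{tube} $N$ is an orientation preserving embedding $D^2\times S^1\to Y$. Fix a nonnegative $2$-form $\nu$ of integral $1$ supported in the interior of $D^2$. For a class function $\phi$, put
\[
f_{N,\phi}(A)=\int_{z\in D^2}\phi\big(\hol_{\{z\}\times S^1}A\big)\,\nu .
\]
A \emph{perturbation} is a finite sum $f=\sum_j f_{N_j,\phi_j}$, where the tubes may overlap. The critical points of $\CS+f$ are the solutions of
\begin{equation}\label{eq:critical}
F_A=-\sum_j\nabla\phi_j(\hol_j)\,\nu_j .
\end{equation}
Here $\nu_j$ is the pullback of $\nu$ to $N_j$, and $\hol_j$ is the holonomy around the circle of $N_j$ through the given point. A critical point is \emph{irreducible} if the adjoint bundle has no nonzero parallel section. It is \emph{nondegenerate} if every solution of the linearization of \eqref{eq:critical} is tangent to the gauge orbit.

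The next lemma is due to Floer; see \cite{BD}.

\begin{lemma}\label{lem:tube}
Let $A$ be an $SU(2)$ connection on $D^2\times S^1$ with $F_A=-\nabla\phi(\hol)\nu$. Then its holonomies around the circles $\{z\}\times S^1$ are all conjugate, and its holonomies $\mathfrak{m},\mathfrak{l}$ around the meridian and longitude of the boundary satisfy $\mathfrak{m}=\exp(-\nabla\phi(\mathfrak{l}))$. Conversely, a flat connection on the boundary satisfying this relation extends to a solution, uniquely up to gauge transformations fixing the boundary. The same holds for first-order deformations.
\end{lemma}

\begin{proof}
The curvature vanishes on the $S^1$ direction. So in temporal gauge on $D^2\times\mathbb{R}$ the connection is pulled back from $D^2$, and the holonomy is a parallel section over $D^2$. In radial gauge on $D^2$ this section is a constant $\mathfrak{l}$, and the connection is $-\nabla\phi(\mathfrak{l})$ times the radial primitive of $\nu$. This normal form proves the statements. The gauges are constructed by parallel transport, so the argument also applies to first-order deformations, which are solutions with structure group $TSU(2)$.
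\end{proof}

For the tube $N_\ell$, the relation reads $\mathfrak{m}=-\exp(-\nabla\phi(\mathfrak{l}))$ in our chosen lift, since $w_2$ is dual to $\ell$. We write $\mu$ for the holonomy around a fiber in $\partial N_\ell$.

\subsection{The effect of a local move}
We use the standard flux inequality: along a homotopy of loops, $\|\hol\|$ changes by at most the integral of $|F_A|$ over the homotopy.

\begin{lemma}\label{lem:cost}
There is a universal constant $C_0$ with the following property. Suppose that $J'$ is obtained from $J$ by a crossing change or a slide, and let $N\subset Y\setminus N_\ell$ be a tube with core $J$. Then there is a tube $N'\subset Y\setminus N_\ell$, with core isotopic to $J'$ in $Y\setminus N_\ell$, such that
\[
|f_{N',\phi}(A)-f_{N,\phi}(A)|\leq
\begin{cases}
C_0e^2&\text{for a crossing change,}\\
(C_0+d)e^2+e\|\mu\|&\text{for a slide of depth at most }d.
\end{cases}
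\]
Here $\phi,\psi$ are any class functions, $e=\max|\nabla\phi|$, $r\in[0,1]$, and $A$ is any critical point of
\[
\CS+(1-r)f_{N,\phi}+rf_{N',\phi}+f_{N_\ell,\psi}.
\]
\end{lemma}

\begin{proof}
In each model, fix thickenings of the strands before and after the move which agree near $\partial U$. By uniqueness of tubular neighborhoods, we may move the embedding of $U$ by an isotopy of $Y\setminus N_\ell$ preserving $J$ so that $N\cap U$ is the model thickening. For a slide, we can also arrange that the homotopy from $\lambda_U$ meets $N$ in at most $d$ meridian disks. Let $N'$ agree with $N$ outside $U$ and with the second model thickening inside $U$.

For $z\in D^2$, the corresponding circles of $N$ and $N'$ differ by a loop $\alpha_z\subset U$. This loop is null-homotopic in $U$ for a crossing change, and freely homotopic in $U$ to $\lambda_U^{\pm1}$ for a slide. Fix such homotopies in the model, depending smoothly on $z$. By \eqref{eq:critical}, the integral of $|F_A|$ over each is at most $e$ times the integral of $|\nu_N|+|\nu_{N'}|$. The latter is bounded by a constant $C_0$ depending only on the models.

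For a crossing change we get $\|\hol_{\alpha_z}\|\leq C_0e$. For a slide, each of the meridian disks carries flux at most $e$, so $\|\hol_{\alpha_z}\|\leq C_0e+de+\|\mu\|$. Now use $|\phi(g')-\phi(g)|\leq e\|g'g^{-1}\|$ and integrate over $z$.
\end{proof}

\subsection{Persistence of critical points}
Fix a metric on $Y$. We use the following standard analytic facts; see \cite{Uhl}, \cite[Chapters 3--5]{Don} and \cite[Section 3]{KM11}. As in the usual construction of continuation maps, the coefficients of the perturbation may vary over a compact interval of time.
\begin{enumerate}
\item[(F1)] A perturbation is bounded, and its gradient is uniformly bounded in $L^\infty$. Both are continuous for the $L^2$ topology. Critical points of class $L^2_1$ are smooth after a gauge transformation.
\item[(F2)] A sequence of connections on $Y$ with curvature bounded in $L^2$ has a subsequence converging weakly in $L^2_1$ modulo gauge. A sequence of downward gradient trajectories, viewed as connections on $\mathbb{R}\times Y$, has a subsequence converging smoothly on compact sets modulo gauge, provided that the $L^2$ norms of the curvatures on balls of some fixed small radius stay below Uhlenbeck's constant.
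\item[(F3)] Let $A_*$ be an irreducible nondegenerate critical point. Trajectories on a half-line which stay near $A_*$ converge to it exponentially, with uniform bounds. On connections in $A_*+L^2_k(\mathbb{R}\times Y)$ modulo gauge, $k\geq3$, the trajectory equation is a Fredholm section of index $0$ over a Hilbert manifold. For a time-independent functional, it vanishes transversely at the constant trajectory.
\end{enumerate}

The point of the next proposition is that hypothesis (3) is needed only at critical points.

\begin{proposition}\label{prop:continuation}
There is a constant $\gamma_0>0$ with the following property. For $(\lambda,t)\in[0,1]\times\mathbb{R}$, let $f_{\lambda,t}$ be a linear combination of finitely many fixed perturbations with smooth coefficients. Assume that $f_{\lambda,t}=f_+$ for $t\leq0$ and $f_{\lambda,t}=f_-$ for $t\geq1$. Let $0<\gamma\leq\gamma_0$, and suppose the following.
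\begin{enumerate}
\item We have $\partial_tf_{0,t}\leq0$ everywhere, and $f_{0,t}$ is independent of $t$ near an irreducible nondegenerate critical point $A_*$ of $\CS+f_+$, with critical value $L_*$.
\item Neither $\CS+f_+$ nor $\CS+f_-$ has another critical value in $[L_*-\gamma,L_*+\gamma]$.
\item There is a continuous function $\kappa(\lambda,t)\geq0$, with $\int_0^1\kappa(\lambda,t)\,dt\leq\gamma/2$ for all $\lambda$, such that $\partial_tf_{\lambda,t}\leq\kappa(\lambda,t)$ at each critical point of $\CS+f_{\lambda,t}$.
\end{enumerate}
Then every $\cL_{\lambda,t}=\CS+f_{\lambda,t}$ has a critical point.
\end{proposition}

\begin{proof}
We first note a compactness property. If $\|\grad\cL_{\lambda_j,t_j}(A_j)\|_{L^2}\to0$ with $t_j\in[0,1]$, then the curvatures are bounded in $L^2$ by (F1). So a subsequence converges modulo gauge, weakly in $L^2_1$ and strongly in $L^4$, to a critical point of a limiting $\cL_{\lambda,t}$. Both $\CS$ and the perturbations are continuous under this convergence.

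It follows that for some $M$, all $A$, and all $(\lambda,t)\in[0,1]^2$,
\begin{equation}\label{eq:global}
\partial_tf_{\lambda,t}(A)\leq\kappa(\lambda,t)+\gamma/2+M\|\grad\cL_{\lambda,t}(A)\|_{L^2}^2 .
\end{equation}
Indeed, the left side is bounded, so counterexamples with $M\to\infty$ would converge to a critical point violating (3).

Fix $S\geq2M$. Let $\mathcal{M}$ be the space of pairs $(\lambda,A)$, where $A\in A_*+L^2_k$ is taken modulo gauge and, in temporal gauge, satisfies
\[
\dot A(s)=-\grad\cL_{\lambda,s/S}(A(s)).
\]
By \eqref{eq:global}, a solution satisfies
\[
\frac{d}{ds}\cL_{\lambda,s/S}(A(s))\leq-\frac12\|\dot A\|^2_{L^2}+\frac1S\Big(\kappa(\lambda,s/S)+\frac\gamma2\Big)\mathbf{1}_{[0,S]}(s).
\]
The last term has integral at most $\gamma$, and the functional tends to $L_*$ at both ends. Therefore
\begin{equation}\label{eq:energy}
\int_{\mathbb{R}}\|\dot A\|_{L^2}^2\,ds\leq2\gamma,\qquad|\cL_{\lambda,s/S}(A(s))-L_*|\leq\gamma\ \text{ for all }s.
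\end{equation}

We claim that $\mathcal{M}$ is compact. By (F1), the four-dimensional curvature satisfies $|F|^2\leq3|\dot A|^2+C$ pointwise. So for small $\gamma_0$, (F2) gives convergent subsequences on compact sets. To control the ends, note that for each $S'>0$ there is a time in $[-S',0]$ at which $\|\dot A\|^2_{L^2}\leq2\gamma/S'$. By the compactness property, \eqref{eq:energy} and (2), the value of the functional at this time tends to $L_*$ as $S'\to\infty$, uniformly on $\mathcal{M}$. Hence the energy on $(-\infty,-S']$ tends uniformly to zero. For large $S'$ the trajectory is thus close to the critical set on this half-line. Since $A_*$ is isolated in that set modulo gauge, the trajectory stays near $A_*$, and (F3) gives uniform exponential decay. The other end is the same, and the claim follows.

When $\lambda=0$, hypothesis (1) gives $\int\|\dot A\|^2_{L^2}\,ds\leq0$. So the only solution is the constant one, and it is transverse by (F3). The mod $2$ count of zeros of a Fredholm section of index $0$ is invariant under homotopies with compact zero set. Thus there is a solution for every $\lambda$ and every $S\geq2M$.

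If $\cL_{\lambda,t_0}$ had no critical point, the compactness property would give a positive lower bound on $\|\grad\cL_{\lambda,t}\|_{L^2}$ for $t$ near $t_0$. The energy of a solution would then grow at least linearly in $S$, contradicting \eqref{eq:energy}.
\end{proof}

\section{The limiting equations}\label{sec:limit}

In this section we study a finite system of equations, which will describe the critical points for a sum of two twist knots as the number of twists tends to infinity. Fix signs
\[
(s_1,s_2,s_3,s_4)=(1,1,-1,-1)\quad\text{or}\quad(1,-1,1,-1).
\]
For $x\in SU(2)^4$ write
\[
\Pi_i=x_1\cdots x_i,\qquad\Pi=x_1x_2x_3x_4,\qquad w=x_4x_3x_2x_1,
\]
with $\Pi_0=1$. A \emph{potential} is a finite sum $\Psi(x)=\sum_j\phi_j(w_j(x))$, where the $w_j$ are words and the $\phi_j$ are class functions. Let $\nabla_i\Psi\in\g$ be its gradient for the variation $x_i\mapsto e^vx_i$.

Given $(Z,\xi)\in\g^4\times\g$, put $x_i=\exp(s_iZ_i)$ and $\xi_i=\Pi_{i-1}^{-1}\xi\Pi_{i-1}$. The \emph{limiting equations} for $\Psi$ are
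\begin{equation}\label{eq:limit}
Z_i=\xi_i-\nabla_i\Psi(x)\quad(1\leq i\leq4),\qquad\Pi=-1,
\end{equation}
and the \emph{action} is
\[
\Phi_\Psi(Z)=\frac12\sum_is_i|Z_i|^2+\Psi(x).
\]
A solution is \emph{regular} if the $x_i$ do not all commute and every solution of the linearized equations is tangent to the conjugation orbit.

\begin{proposition}\label{prop:regular}
There is a class function $\phi$, vanishing near $\pm1$, such that the limiting equations for $\Psi=\phi(w)$ have a regular solution.
\end{proposition}

\begin{proof}
Read indices modulo $4$. For $\Psi=\phi(w)$, the vectors $p_i=-\nabla_i\Psi$ are given by $p_i=-\nabla\phi(x_ix_{i-1}x_{i-2}x_{i-3})$. So \eqref{eq:limit} is equivalent to the system
\begin{equation}\label{eq:S}
Z_i=\xi_i+p_i,\qquad x_ip_{i-1}=p_ix_i,\qquad\Pi=-1
\end{equation}
in the unknowns $(Z,\xi,p)$, together with $p_0=-\nabla\phi(w)$. We first find a curve of solutions of \eqref{eq:S}, and then choose $\phi$.

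\emph{Step 1: coordinates.} Conjugating the first equation by $x_i$ gives $Z_i=\xi_{i+1}+p_{i-1}$. So $\zeta=\xi_i-p_{i-1}$ is independent of $i$, and
\begin{equation}\label{eq:zeta}
Z_i=\zeta+p_i+p_{i-1}.
\end{equation}
Conversely, \eqref{eq:zeta} and $x_ip_{i-1}=p_ix_i$ imply the first equation of \eqref{eq:S} with $\xi=\zeta+p_0$. The norms $|p_i|$ and $|\zeta+p_i|$ are independent of $i$. So if $\zeta$ and $p_0$ are linearly independent, we can conjugate to arrange that
\[
\zeta=v\qi,\qquad p_i=y\qi+re^{\qi\theta_i}\qj,\qquad v,r>0,\quad\theta_0=0,\quad\theta_4=2\pi .
\]
Put $\omega_i=(\theta_i-\theta_{i-1})/2$ and $\qj_i=e^{\qi(\theta_i+\theta_{i-1})/2}\qj$. Then
\begin{gather*}
Z_i=(v+2y)\qi+2r\cos\omega_i\,\qj_i,\\
p_i-p_{i-1}=2r\sin\omega_i\,\qi\qj_i,\qquad Z_ip_{i-1}-p_iZ_i=2vr\cos\omega_i\,\qi\qj_i .
\end{gather*}
Since $x_i=\cos|Z_i|+s_i\frac{\sin|Z_i|}{|Z_i|}Z_i$, the equation $x_ip_{i-1}=p_ix_i$ becomes $Q(s_i\omega_i)=0$, where
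\[
Q(\omega)=v\,\frac{\sin z}{z}\cos\omega-\cos z\sin\omega,\qquad z=\sqrt{(v+2y)^2+4r^2\cos^2\omega}.
\]
When it holds, $x_i=\lambda_i(v\cos\omega_i+\sin\omega_i\,Z_i)$ for a real number $\lambda_i\neq0$. With $R_i=e^{\qi\theta_i/2}$, multiplying out gives
\begin{align}
R_{i-1}^{-1}x_iR_i&=\lambda_i\big((v+y)\cos2\omega_i-y+\sin2\omega_i\;\xi\big),\label{eq:forward}\\
R_i^{-1}x_iR_{i-1}&=\lambda_i\big(v+y-y\cos2\omega_i+\sin2\omega_i\;p_0\big).\label{eq:backward}
\end{align}
Note that $R_0=1$ and $R_4=-1$.

\emph{Step 2: a curve of solutions.} We look for solutions with
\begin{equation}\label{eq:ansatz}
\omega_i=\omega\ \text{ if }s_i=1,\qquad\omega_i=\tfrac\pi2-\omega\ \text{ if }s_i=-1 .
\end{equation}
The equations $Q(s_i\omega_i)=0$ reduce to $Q(\omega)=Q(\omega-\frac\pi2)=0$, and $\lambda_i=\lambda_\pm$ depends only on $s_i$. The right sides of \eqref{eq:forward} commute. Their product gives $\Pi=-q^2$, where $q$ is the unit quaternion
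\begin{equation}\label{eq:q}
q=\lambda_+\lambda_-\big((\sin2\omega\;\xi-y)^2-(v+y)^2\cos^22\omega\big),\qquad\im q=-2\lambda_+\lambda_-\,y\sin2\omega\;\xi .
\end{equation}
In particular $\Pi=-1$ if $y=0$.

Set $y=0$. At $\omega=0$ the two remaining equations are
\[
v\,\frac{\sin\sqrt{v^2+4r^2}}{\sqrt{v^2+4r^2}}=0,\qquad\cos v=0 .
\]
They have the solution $(v,r)=(\pi/2,\sqrt3\pi/4)$, at which their Jacobian in $(v,r)$ is invertible and $Q'(0)=Q'(-\frac\pi2)=1$. The implicit function theorem gives solutions $v(\omega),r(\omega)$ for small $\omega$, and so a curve of solutions of \eqref{eq:S}. Along this curve $p_0=r\qj$, and \eqref{eq:backward} gives
\[
w=-e^{\beta\qj},\qquad\beta=4\arctan\frac{r\sin2\omega}{v}.
\]
Fix $\omega>0$ so small that $0<\beta<\pi/2$ and $d\beta/d\omega>0$, the Jacobian is still invertible, and $Q'(\omega)$ and $Q'(\omega-\frac\pi2)$ are nonzero. Since $w\neq\Pi$, the $x_i$ do not all commute.

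\emph{Step 3: linearization.} Step 1 consists of algebraic identities and smooth changes of variables, so it applies to first-order deformations of this solution of \eqref{eq:S}, taken modulo conjugation. Denote derivatives by dots. Since $Q'(s_i\omega_i)\neq0$, the equation $Q(s_i\omega_i)=0$ determines $\dot\omega_i$ from $s_i$ and $(\dot v,\dot y,\dot r)$. As $\sum\dot\omega_i=0$, the form \eqref{eq:ansatz} is preserved to first order. Then $\dot\Pi=0$ and \eqref{eq:q} give $\dot y=0$, and the invertible Jacobian determines $(\dot v,\dot r)$ from $\dot\omega$. So the deformation is tangent to our curve.

Finally, choose a smooth, even, $\pi$-periodic function $g$ which vanishes near $0$ and satisfies
\[
g'(\beta)=-r,\qquad g''(\beta)\,\frac{d\beta}{d\omega}\neq-\frac{dr}{d\omega}
\]
at our chosen $\omega$. Let $\phi$ be the class function with $\phi(e^{\theta\qj})=g(\theta)$. The first condition says that $p_0=-\nabla\phi(w)$. The second says that the tangent to our curve does not satisfy the linearization of this equation. So the solution is regular.
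\end{proof}

From now on we fix this $\phi$ and this solution $(Z^*,\xi^*)$. We write $x^*$ for its group elements and $\Phi^*$ for its action. Other solutions might have the same action, and the next lemma moves them away.

\begin{lemma}\label{lem:separate}
For each $R>|\xi^*|$ there is a potential $G=\sum_j\psi_j(w_j)$ such that:
\begin{enumerate}
\item each $\psi_j$ is nonnegative and vanishes near $w_j(x^*)$, and $|\nabla_iG|\leq1/20$ for all $i$;
\item for either $\Psi=\phi(w)\pm G$, every solution of \eqref{eq:limit} with $|\xi|\leq R$ and action $\Phi^*$ is conjugate to $(Z^*,\xi^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the set of solutions for $\phi(w)$ which have $|\xi|\leq R$ and are not conjugate to $(Z^*,\xi^*)$. A regular orbit is isolated, so $\mathcal{S}$ is compact.

At each point of $\mathcal{S}$ there is a word $w'$ with $\|w'(x)\|\neq\|w'(x^*)\|$. Otherwise $x$ and $x^*$ would define $SO(3)$ representations with the same character. These are conjugate in $O(3)$, hence in $SO(3)$, so we could assume that $x_i=\pm x_i^*$. Then $p_i=p_i^*$, and by \eqref{eq:zeta} the vector $\zeta-\zeta^*=Z_i-Z_i^*$ would commute with every $x_i^*$. It would therefore vanish, giving $(Z,\xi)=(Z^*,\xi^*)$.

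By compactness there is thus a potential $G_1=\sum\psi_j(w_j)$ which is positive on $\mathcal{S}$, with each $\psi_j$ nonnegative and zero near $w_j(x^*)$. Define
\[
\widehat\Phi(Z,\xi)=\Phi_{\phi(w)}(Z)+\langle\xi,\im\Pi\rangle .
\]
For real $\sigma$, a solution for $\Psi=\phi(w)+\sigma G_1$ is a critical point of $\widehat\Phi+\sigma G_1$, whose value there is the action. To see this, put $v_i=\dot x_ix_i^{-1}$. Then $\langle Z_i,v_i\rangle=s_i\langle Z_i,\dot Z_i\rangle$, so where $\Pi=-1$ the derivative is $\sum_i\langle Z_i+\nabla_i\Psi-\xi_i,v_i\rangle$.

If such a solution has action $\Phi^*$ and $G_1>0$, it follows that $-\sigma$ is a critical value of $(\widehat\Phi-\Phi^*)/G_1$ on $\{G_1>0\}$. By Sard's theorem there are arbitrarily small $\sigma>0$ for which neither $\sigma$ nor $-\sigma$ is a critical value. Take $G=\sigma G_1$ for such a $\sigma$. A solution as in (2) then has $G=0$, and hence $\nabla_iG=0$ because $G\geq0$. So it is a solution for $\phi(w)$ which does not lie in $\mathcal{S}$.
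\end{proof}

\section{Critical points for sums of twist knots}\label{sec:critical}

Let $\epsilon=1/n$. We now study the double of a half of $T(2n,2s_2n)$.

Its projection to $S^2$ is a clockwise circle with four outward curls. Let $z_1,\dots,z_4$ be their centers in counterclockwise order, so that $z_3=\bar z_2$ and $z_4=\bar z_1$. Let $P$ be the complement of small disks about the $z_i$ and of the disk defining $N_\ell$. Cut $P$ along radial segments $\tau_i$ from the four holes to the outer boundary, each crossing the projection once. Take a base point $*$ on the outer boundary between $\tau_4$ and $\tau_1$. Let $x_i\in\pi_1(P,*)$ cross $\tau_i$ once counterclockwise and miss the other cuts. Then the outer boundary represents $\Pi=x_1x_2x_3x_4$, while the projection represents $w=x_4x_3x_2x_1$.

Choose $\vartheta\colon S^2\setminus\{z_1,\dots,z_4\}\to S^1$ which is invariant under complex conjugation, constant near the disk about $\infty$, and equal to $s_i\arg(z-z_i)/2\pi$ near the disk about $z_i$. Define
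\[
\Theta(z,t)=(z,t+n\vartheta(z)).
\]
Let $J_0\subset P\times(0,1)$ be the double of a half of $T(0,0)$. Then $\Theta(J_0)$ is the double of a half of $T(2n,2s_2n)$.

Given a potential $G=\sum_j\psi_j(w_j)$, choose disjoint tubes in $P\times(0,1)$, independent of $n$: a tube $N^0$ with core $J_0$, and tubes $N^j$ representing the $w_j$. Given also a class function $h$ with $|\nabla h|\leq1$ and a number $\eta\geq0$, put
\[
f=\epsilon f_{\Theta N^0,\phi},\qquad\cG=\epsilon\sum_jf_{\Theta N^j,\psi_j},\qquad\cH=f_{N_\ell,h},\qquad\cL_\pm=\CS+f\pm(\cG+\eta\cH).
\]
We write $\Psi=\phi(w)\pm G$, with the same sign. On $P\times S^1$ we always pull back by $\Theta$. Constants in error terms may depend on $\phi$, $G$ and the tubes, but not on $n$, $h$ or $\eta$.

\begin{lemma}\label{lem:reduction}
There are smooth maps $u_i(x,\epsilon)\in SU(2)$, defined for $x\in SU(2)^4$ and small real $\epsilon$, which are conjugation equivariant, are unchanged by the signs of the $x_j$, and satisfy
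\[
u_i=1-\epsilon\nabla_i\Psi(x)+O(\epsilon^2),
\]
with the following properties. For $\mu\in SU(2)$ put $\mu_i=\Pi_{i-1}^{-1}\mu\Pi_{i-1}$ and $m_i=u_i\mu_i$.
\begin{enumerate}
\item For large $n$, critical points of $\cL_\pm$ modulo gauge correspond to conjugacy classes of solutions $(x,\mu)$ of
\begin{equation}\label{eq:finite}
x_i=m_i^{s_in}\quad(1\leq i\leq4),\qquad\Pi=-\exp(\pm\eta\nabla h(\mu)).
\end{equation}
The same holds for first-order deformations.
\item For all $x,\mu,\epsilon$, with the factors ordered from $i=4$ to $i=1$,
\begin{equation}\label{eq:identity}
\prod_i\Pi_{i-1}m_i^{-1}x_im_i\Pi_{i-1}^{-1}=\mu^{-1}\Pi\mu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tube}, we must describe the representations of the complement of the tubes which satisfy the relation of that lemma on each tube. We begin in $P\times[0,1]$, with the generators $x_i$ in $P\times\{0\}$.

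Draw a diagram of the tubes in $P$ with the blackboard framing, viewed from $P\times\{0\}$. Break it into arcs at the undercrossings and at the cuts. Each arc $e$ has a meridian $\mathfrak{m}_e$ and a longitude $\mathfrak{l}_e$, joined to $*$ vertically and then within the cut-open surface. The fundamental group is generated by the $x_i$ and the $\mathfrak{m}_e$. It has one Wirtinger relation $\mathfrak{m}_{e'}=g^{-1}\mathfrak{m}_eg$ for each pair of consecutive arcs, where $g$ is a generator or its inverse. The longitude $\mathfrak{l}_e$ is the product of these letters $g$, read once around the component from $e$. So $\mathfrak{l}_{e'}=g^{-1}\mathfrak{l}_eg$ holds identically.

Let $\phi_e$ be the function $\phi$ or $\pm\psi_j$ belonging to the component of $e$. The conditions
\[
\mathfrak{m}_e=\exp(-\epsilon\nabla\phi_e(\mathfrak{l}_e))\quad\text{for all }e
\]
therefore imply the Wirtinger relations. For small $\epsilon$ they force the $\mathfrak{m}_e$ to be near $1$, and the implicit function theorem gives a unique solution $\mathfrak{m}_e(x,\epsilon)$. Uniqueness gives equivariance and independence of signs.

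Let $u_i$ be the holonomy around the square $\tau_i\times[0,1]$, starting upwards from its inner bottom corner, which we join to $*$ from the clockwise side of the cut. It is a product of terms $\mathfrak{m}_e^{\pm1}$, one for each strand crossing $\tau_i$, with positive exponent for counterclockwise crossings. At $\epsilon=0$ the $\mathfrak{l}_e$ are cyclic permutations of $w$ and the $w_j$. The product rule now gives the stated expansion of $u_i$.

The elements $y_i=\Pi_{i-1}x_i\Pi_{i-1}^{-1}$ form another basis of $\pi_1(P)$, with $y_4y_3y_2y_1=\Pi$. Here $y_i$ reaches the $i$th hole along the outer boundary and $\tau_i$. Its copy in $P\times\{1\}$ thus has holonomy
\[
y_i'=\Pi_{i-1}u_i^{-1}x_iu_i\Pi_{i-1}^{-1}.
\]
The tubes miss the outer boundary, so $y_4'y_3'y_2'y_1'=\Pi$. Conjugating this by $\mu$ gives \eqref{eq:identity}.

Now glue top to bottom, with holonomy $\mu$ around the fiber over $*$. The gluing condition $y_i'=\mu y_i\mu^{-1}$ says that $x_i$ commutes with $m_i$, which is the holonomy of the fiber at the $i$th hole. Because of $\Theta$, filling this hole imposes $x_im_i^{-s_in}=1$, which implies the commutation. The tube $N_\ell$ imposes the last equation of \eqref{eq:finite}. Each step is also valid to first order.
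\end{proof}

\begin{lemma}\label{lem:apriori}
There are $R>|\xi^*|$ and $\eta_0>0$, depending only on $\phi$ and $\xi^*$, such that if $|\nabla_iG|\leq1/20$ for all $i$, $\eta\leq\eta_0$, and $n$ is large, then every solution of \eqref{eq:finite} has $\|\mu\|\leq R\epsilon$.
\end{lemma}

\begin{proof}
Choose $\eta_0\leq1$ so that $\nabla\phi(g)=0$ when $\|g\|\leq2\eta_0$. Let $D=\max_id(u_i,1)$, so that $d(m_i,\mu_i)\leq D$. Conjugating by $x_i$ gives $d(m_i,\mu_{i+1})\leq D$. Hence $d(m_i,\mu)\leq7D$ for each $i$, and so $d(x_i,\mu^{s_in})\leq7nD$. Since $\sum s_i=0$, we get $d(\Pi,1)\leq28nD$. But $d(\Pi,-1)\leq\eta_0\leq1$, so $nD>1/14$.

If $\nabla\phi(w)$ vanished, we would have $nD\leq1/20+O(\epsilon)$. Therefore $\|w\|>2\eta_0$, and $d(w,\Pi)\geq\eta_0$.

On the other hand, $D\leq C\epsilon$ with $C=\max|\nabla\phi|+1$. If $\|\mu\|>R\epsilon$, then the angle between $\im m_i$ and $\im\mu$ is at most a universal multiple of $C/R$. The same is then true of the distance from $x_i$, a power of $m_i$, to the circle subgroup through $\mu$. This subgroup is abelian, so $d(w,\Pi)$ is also at most a universal multiple of $C/R$. For large $R$ this is a contradiction.
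\end{proof}

Fix $R$ and $\eta_0$ as in Lemma \ref{lem:apriori}, and then $G$ as in Lemma \ref{lem:separate}. For each $n$, smooth the function $\max(0,\|g\|-(R+2)\epsilon)$ to obtain a class function $h\geq0$ with $|\nabla h|\leq1$ and
\begin{equation}\label{eq:h}
h(g)=0\ \text{ if }\|g\|\leq(R+1)\epsilon,\qquad h(g)\geq\|g\|-(R+3)\epsilon\ \text{ for all }g.
\end{equation}

Let $\eta\leq\eta_0$ and let $n$ be large. Then $h$ vanishes near $\mu$ at every solution of \eqref{eq:finite}, so $\Pi=-1$. Replacing $(x,\mu)$ by $((-1)^nx,-\mu)$ gives an isomorphic $SO(3)$ connection, so we may assume that $\mu=e^{\epsilon\xi}$ with $|\xi|\leq R$. Then $m_i=e^{\epsilon Z_i}$ with $Z_i$ bounded, and $x_i=e^{s_iZ_i}$. In these coordinates, \eqref{eq:finite} and its linearization are equivalent to the vanishing of
\begin{equation}\label{eq:E}
E_0=\log(-\Pi),\qquad E_i=Z_i-\epsilon^{-1}\log\big(u_i(x,\epsilon)e^{\epsilon\xi_i}\big)\quad(1\leq i\leq4)
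\end{equation}
and its linearization. These functions of $(Z,\xi,\epsilon)$ extend smoothly to $\epsilon=0$, where they give the limiting equations \eqref{eq:limit}.

\begin{lemma}\label{lem:action}
A critical point $A$ of $\cL_\pm$ with coordinates $(Z,\xi)$ satisfies
\[
\cL_\pm(A)\equiv\epsilon\,\Phi_\Psi(Z)+O(\epsilon^2)\pmod{\tfrac{\pi^2}{2}\mathbb{Z}}.
\]
\end{lemma}

\begin{proof}
The longitudes of the tubes have holonomies within $O(\epsilon)$ of conjugates of $w$ and the $w_j$. So the perturbation has value $\epsilon\Psi(x)+O(\epsilon^2)$, and it remains to compute $\CS(A)$.

Let $\widehat P$ be $P$ with the disk about $\infty$ filled in. On $\widehat P\times S^1$ we have $F_A=O(\epsilon)$ by \eqref{eq:critical}. By the flux inequality, the $SO(3)$ holonomy around the fibers is $\exp\Xi$ for a section $\Xi=O(\epsilon)$ of the adjoint bundle over $\widehat P\times\{0\}$. We can therefore write $A=A_t+\Xi\,dt$, where the $A_t$ are connections on $\widehat P$. The derivative of the holonomy is bounded by the curvature, so $d_{A_0}\Xi=O(\epsilon)$. Since $\partial_tA_t-d_{A_t}\Xi$ is a component of the curvature, it follows that $A_t-A_0=O(\epsilon)$.

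On a collar of the $i$th hole $A$ is flat, and in a suitable trivialization it equals $Z_i(s_i\,d\theta+\epsilon\,dt)$, where $\theta=\arg(z-z_i)/2\pi$. Let $\chi$ be a radial cutoff function supported in these collars and equal to $1$ near $\partial\widehat P$. Let $A'=A_0+\chi\,\Xi\,dt$ on $\widehat P\times S^1$, and $A'=A$ elsewhere. Then $A-A'$ is $O(\epsilon)$, as is the curvature on $\widehat P\times S^1$ along the segment from $A'$ to $A$. Hence $\CS(A)-\CS(A')=O(\epsilon^2)$.

Let $P_0\subset\widehat P$ be the complement of the collars, and attach $P_0\times D^2$ to $Y\times[0,1]$ along $P_0\times S^1$. This is a cobordism from $Y$ to four $3$-spheres, over which $A'$ extends by pullback with $\langle F\wedge F\rangle=0$. On the $i$th sphere the connection is $Z_i\alpha_i$, where $\alpha_i=s_i\,d\theta+\epsilon\chi\,dt$ is a global $1$-form. As $\chi$ falls from $1$ to $0$ with increasing radius, $\int\alpha_i\wedge d\alpha_i=s_i\epsilon$. Thus $\CS(A')\equiv\frac\epsilon2\sum_is_i|Z_i|^2$.
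\end{proof}

\begin{proposition}\label{prop:gap}
There is $\gamma_1>0$ such that the following holds for all large $n$ and all $\eta\in[0,\eta_0]$. The functional $\CS+f$ has an irreducible nondegenerate critical point $A_*$ near which $\cG$ and $\cH$ vanish. Its critical value $L_*$ is the only critical value of $\cL_+$ or $\cL_-$ in $[L_*-\gamma_1\epsilon,L_*+\gamma_1\epsilon]$.
\end{proposition}

\begin{proof}
We first show that the regular solution $(Z^*,\xi^*)$ persists for small $\epsilon$. The point is that three of the fifteen equations \eqref{eq:E} are redundant. Treat $E=(E_0,\dots,E_4)\in\g^5$ as an independent variable, and let $\mathcal{N}(Z,\xi,\epsilon;E)$ be the imaginary part of
\[
\frac1\epsilon\Big(\prod_i\Pi_{i-1}e^{-\epsilon(Z_i-E_i)}x_ie^{\epsilon(Z_i-E_i)}\Pi_{i-1}^{-1}-\Pi\Big)+\frac1\epsilon\Big(e^{-\epsilon\xi}e^{E_0}e^{\epsilon\xi}-e^{E_0}\Big),
\]
with the product ordered as in \eqref{eq:identity}. This function extends smoothly to $\epsilon=0$. It vanishes when $E=0$, and by \eqref{eq:identity} it also vanishes when $E$ is given by \eqref{eq:E}. At $(Z^*,\xi^*,0)$ and with $E_0=0$, it equals
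\[
\sum_i\big(E_i-(x_i^*)^{-1}E_ix_i^*\big).
\]
This linear map is onto $\g$, since a vector orthogonal to its image commutes with all the $x_i^*$.

Choose a splitting $\g^5=W\oplus W'$ such that $\partial_E\mathcal{N}$ restricts to an isomorphism $W'\to\g$ at this point. For nearby $(Z,\xi,\epsilon)$, the only small zero of $\mathcal{N}$ in $W'$ is $E=0$. So the functions \eqref{eq:E} vanish exactly when their $W$ component does, and the same holds for their linearizations at a solution. By regularity, this $W$ component restricts at $\epsilon=0$ to a local diffeomorphism on a $12$-dimensional slice transverse to the conjugation orbit. So for small $\epsilon$ there is exactly one orbit of solutions in a fixed neighborhood of the orbit of $(Z^*,\xi^*)$. It converges to that orbit as $\epsilon\to0$, and its only first-order deformations are conjugations.

Let $A_*$ be the resulting critical point of $\cL_+$. It is irreducible and nondegenerate by Lemma \ref{lem:reduction}. By Lemma \ref{lem:separate}(1) and \eqref{eq:h}, $\cG$ and $\cH$ vanish near it. So it is a critical point of $\CS+f$, and it also represents the distinguished orbit for $\cL_-$.

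Suppose that no $\gamma_1$ exists. Then, for one choice of sign, there is a sequence $n\to\infty$ with critical points $A$ of $\cL_\pm$ such that
\[
0<|\cL_\pm(A)-L_*|=o(\epsilon).
\]
After passing to a subsequence, their coordinates converge to a solution of \eqref{eq:limit} with $|\xi|\leq R$. By Lemma \ref{lem:action} its action is $\Phi^*$, so by Lemma \ref{lem:separate}(2) it is conjugate to $(Z^*,\xi^*)$. By the uniqueness just proved, $A$ is eventually isomorphic to $A_*$. Then $\cL_\pm(A)-L_*\in\frac{\pi^2}{2}\mathbb{Z}$, a contradiction.
\end{proof}

\section{The equivariant unknotting number of a sum}

We can now prove the three theorems from the introduction, beginning with the lower bound.

\boundthm*

\begin{proof}
By Lemma \ref{lem:T}, $K$ is at most three type A moves away from $T(2m,\pm2m)$ with $m=\lfloor n/2\rfloor$. So it suffices to prove the first inequality, with some constant, for the knots $T(2n,2s_2n)$ of Section \ref{sec:critical}. We keep the notation of that section. The second inequality then follows from $a+b(c+1)\leq(2a+b+c)^2$.

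Given an unknotting sequence, Proposition \ref{prop:double} and Lemma \ref{lem:cost} provide tubes
\[
\Theta N^0=N_0,\ N_1,\ \dots,\ N_l
\]
in $Y\setminus N_\ell$, the last of which misses a nonseparating sphere. Put $f_j=\epsilon f_{N_j,\phi}$, so that $f_0=f$. A critical point of $\CS+f_l$ would be flat on this sphere, which is impossible because $w_2$ is nonzero there. So $\CS+f_l$ has no critical points.

Let $M=\max|\nabla\phi|$, and consider a critical point of $\CS+(1-r)f_{j-1}+rf_j$ plus any multiple of $\cH$, where $0\leq r\leq1$. There $\cH=h(\mu)$ by Lemma \ref{lem:tube}. So Lemma \ref{lem:cost} and \eqref{eq:h} give
\[
|f_j-f_{j-1}|\leq\kappa_j+\eta_j\cH,\qquad
(\kappa_j,\eta_j)=\begin{cases}(C\epsilon^2,\,0)&\text{for a crossing change,}\\(C(c+1)\epsilon^2,\,M\epsilon)&\text{for a slide.}\end{cases}
\]
Here $C$ depends only on $C_0$, $M$ and $R$.

For $r\in[0,l]$, let $f_r$, $\eta(r)$ and $\Lambda(r)$ interpolate between the values $f_j$, $\sum_{i>j}\eta_i$ and $\sum_{i\leq j}\kappa_i$ at the integers $r=j$. On each interval $[j-1,j]$ we use the same smooth monotone step function for all three, constant near the ends. Then
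\begin{equation}\label{eq:speed}
|\partial_rf_r|+\eta'(r)\cH\leq\Lambda'(r)
\end{equation}
at every critical point of $\CS+f_r$ plus a multiple of $\cH$. Moreover,
\[
\eta(0)=2bM\epsilon,\qquad\eta(l)=0,\qquad\Lambda(l)\leq2C\epsilon^2\big(a+b(c+1)\big).
\]

For $\lambda\in[0,1]$, define a path of perturbations from $f_+=f+\cG+\eta(0)\cH$ to $f_-=f-\cG-\eta(0)\cH$ in five stages.
\begin{enumerate}
\item Decrease the coefficient of $\cG$ from $1$ to $0$.
\item Follow $f_r+\eta(r)\cH$ as $r$ increases from $0$ to $\lambda l$.
\item Decrease the coefficient of $\cH$ from $\eta(\lambda l)$ to $-\eta(\lambda l)$.
\item Follow $f_r-\eta(r)\cH$ as $r$ decreases from $\lambda l$ to $0$.
\item Decrease the coefficient of $\cG$ from $0$ to $-1$.
\end{enumerate}
Parametrizing each stage by a smooth step function gives a smooth family $f_{\lambda,t}$.

Since $\cG,\cH\geq0$, we have $\partial_tf_{\lambda,t}\leq0$ everywhere in stages (1), (3) and (5). In stages (2) and (4), \eqref{eq:speed} gives $\partial_tf_{\lambda,t}\leq\Lambda'(r)|\partial_tr|$ at critical points. So there is a function $\kappa$ as in Proposition \ref{prop:continuation} with $\int\kappa\,dt\leq2\Lambda(l)$. When $\lambda=0$, stages (2) and (4) are constant, so the path is nonincreasing everywhere and is constant near $A_*$.

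Suppose now that
\[
a+b(c+1)\leq n\,\min\Big(\frac{\gamma_1}{8C},\frac{\eta_0}{2M}\Big).
\]
Then $\eta(0)\leq\eta_0$ and $2\Lambda(l)\leq\gamma_1\epsilon/2$. For large $n$, Proposition \ref{prop:gap} shows that all the hypotheses of Proposition \ref{prop:continuation} hold with $\gamma=\gamma_1\epsilon$. The path with $\lambda=1$ passes through $f_l$, so $\CS+f_l$ has a critical point. This is a contradiction.
\end{proof}

The remaining two theorems follow by increasing the twisting one type B move at a time.

\mainthm*

\begin{proof}
For odd $m,n\geq1$, let $K_1=T(1,\dots,1,m)$ have $p$ entries and let $K_2=T(n,1,\dots,1)$ have $q$ entries. By Lemma \ref{lem:T}, each entry $1$ can be removed by a type B move, and the remaining twist knot is unknotted by a type C move. So $\ut(K_1)\leq p$. The signature of $K_1$ is $\pm2p$, so $\ut(K_1)=p$. In the same way, $\ut(K_2)=q$.

Let $U(m,n)$ be the value of $\ut$ on the sum $T(1,\dots,1,m,n,1,\dots,1)$. The argument just given shows that $U(1,1)=p+q$. By Theorem \ref{thm:bound},
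\[
U(n,n)\geq\ut(T_n\#T_n)-(p+q-2)\longrightarrow\infty .
\]
Along the sequence $(1,1),(3,1),(3,3),(5,3),\dots$, consecutive sums differ by one type B move, so $U$ changes by at most $1$. Hence $U$ takes every value $N\geq p+q$.
\end{proof}

\defectthm*

\begin{proof}
For a strongly invertible knot $K$ and a knot $L$, let $K^L$ be the result of tying $L$ as a local knot into one half of $K$, and its image under $\rho$ into the other. The signature of $K^L$ is $\sigma(K)+2\sigma(L)$, and $u(L)$ moves of type A take $K^L$ to $K$.

The knot $7_1$ has unknotting number $3$ and signature $\pm6$, and $u(7_1\#\overline{7_1})\leq5$ by \cite[Theorem 1.2]{BH}. Given an integer $d$, choose $r\geq0$ with $-2r\leq d$. Let $L$ be the sum of $r$ copies of $7_1$, each with signature of the same sign as $\sigma(T_1)$. For odd $m,n\geq1$, put
\[
K_1=T(m)^L,\qquad K_2=T(-n-1)^{\overline L}.
\]
Each is unknotted by $3r$ moves of type A and one of type C, and has signature $\pm(12r+2)$. So $\ut(K_1)=\ut(K_2)=6r+1$.

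Their sum $T(m,-n-1)^{L\#\overline L}$ is at most $5r$ moves of type A away from $T(m,-n-1)$. For $m=n=1$ it therefore has $\ut\leq10r+2$, and
\[
\ut(K_1\#K_2)-\ut(K_1)-\ut(K_2)\leq-2r\leq d .
\]
For $m=n\to\infty$ the left side tends to infinity, by Theorem \ref{thm:bound}. Along the sequence of pairs used in the previous proof it changes by at most $1$ at each step, so it takes the value $d$.
\end{proof}

\end{document}
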